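\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\M}{\mathscr{M}}
\newcommand{\tM}{\widetilde{\mathscr{M}}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nr}{nr}

\title{The O'Grady moduli spaces in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a K3 or abelian surface, $v=2w$ a Mukai vector with $w^{2}=2$, and $H$ a $v$-generic polarization. Over $\mathbb{C}$ the moduli space $M_{v}$ has a symplectic resolution, whose deformation class was found by Perego and Rapagnetta. We construct this resolution in every characteristic, including $2$, and simultaneously in families over any excellent base. For a K3 surface it always deforms to O'Grady's tenfold. In particular, some tenfolds of this type have good reduction everywhere. For an abelian surface the Albanese fibre of the resolution is a smooth sixfold exactly when the characteristic is not $2$.
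\end{abstract}

\section{Introduction and notations}

Two of the known deformation classes of irreducible symplectic manifolds arise by resolving singular moduli spaces of sheaves. This paper concerns these resolutions over fields and rings other than $\mathbb{C}$. Throughout, $k$ is an algebraically closed field of characteristic $p\geq0$, and $S$ is a K3 or abelian surface over $k$. A \textit{symplectic variety} is a smooth connected projective variety with a closed nondegenerate $2$-form.

The Mukai vector of a sheaf $F$ is $v(F)=ch(F)\sqrt{td(S)}\in\mathbb{Z}\oplus NS(S)\oplus\mathbb{Z}$, and $(u_{0},u_{1},u_{2})^{2}=u_{1}^{2}-2u_{0}u_{2}$. For an ample $H$, we denote by $M_{v}=M_{v}(S,H)$ the moduli space of Gieseker semistable sheaves with Mukai vector $v$, and by $M_{v}^{s}$ its stable locus. The following notion is taken from \cite{PR1}, where $k=\mathbb{C}$.

\begin{defn}
The triple $(S,v,H)$ is an OLS-triple if:
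\begin{enumerate}
\item $v=2w$, where $w=(w_{0},\xi,w_{2})$ and $w^{2}=2$;
\item either $w_{0}>0$, or $w_{0}=0$ and $\xi\cdot H>0$;
\item $H$ is $v$-generic: the direct summands of polystable sheaves with Mukai vector $v$ have Mukai vectors in $\mathbb{Q}v$.
\end{enumerate}
\end{defn}

The points of $M_{v}\setminus M_{v}^{s}$ are then the sums $E_{1}\oplus E_{2}$ of two stable sheaves with Mukai vector $w$. If $S$ is abelian, we put $T:=S\times\widehat{S}$. The determinants of a sheaf and of its Fourier--Mukai transform give a morphism $a_{v}:M_{v}\to T$, defined up to translation (see \cite{Y}). Given a resolution $\pi_{v}:\widetilde{M}_{v}\to M_{v}$, we write $\widetilde{K}_{v}$ for a scheme-theoretic fibre of $a_{v}\circ\pi_{v}$.

O'Grady \cite{OG1}, \cite{OG2} resolved the complex moduli spaces with $v=(2,0,-2)$, obtaining irreducible symplectic manifolds $\widetilde{M}_{10}$ and $\widetilde{K}_{6}$ of dimensions $10$ and $6$. For general triples one has:

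\begin{thm}\label{thm:known}
Let $(S,v,H)$ be an OLS-triple over $\mathbb{C}$.
\begin{enumerate}
\item (\textbf{Lehn--Sorger} \cite{LS}). $M_{v}$ is a normal irreducible tenfold, and the blow-up $\widetilde{M}_{v}$ of its reduced singular locus is symplectic. The fibre over $E_{1}\oplus E_{2}$ is $\mathbb{P}^{1}$ if $E_{1}\not\simeq E_{2}$, and a smooth quadric threefold otherwise.
\item (\textbf{Perego--Rapagnetta} \cite[Theorem 1.6]{PR1}). If $S$ is K3, then $\widetilde{M}_{v}$ is deformation equivalent to $\widetilde{M}_{10}$. If $S$ is abelian, then $\widetilde{K}_{v}$ is deformation equivalent to $\widetilde{K}_{6}$.
\end{enumerate}
\end{thm}

Over $\mathbb{C}$ this has since been extended to Bridgeland stability \cite{MeZ}, to Kuznetsov components \cite{LPZ}, and to locally trivial deformations of $M_{mw}$ for all $m$ and $w^{2}>0$ \cite{PR2}. In positive characteristic the closest work is that of Fu, Li and Zou \cite{FLZ}, who adapt the construction of O'Grady, Lehn and Sorger to obtain the sixfold when $p\neq2$. See \cite{FHL} for recent work on the known deformation types in positive characteristic.

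The usual local model splits $2\times2$ matrices into scalar and traceless parts, which is impossible when $p=2$. To our knowledge no symplectic resolution was known in that case. We remove the restriction on the characteristic, and we do so in families.

\begin{defn}
Let $B$ be a connected excellent noetherian scheme. A family of OLS-triples over $B$ consists of a smooth projective family of K3 surfaces or an abelian surface $\mathscr{X}\to B$, line bundles $\mathscr{H},\mathscr{L}$ on $\mathscr{X}$ and integers $w_{0},w_{2}$, such that $\mathscr{H}$ and $v=2(w_{0},c_{1}(\mathscr{L}),w_{2})$ give an OLS-triple on every geometric fibre.
\end{defn}

We write $\M^{s}\subseteq\M$ for the relative moduli spaces. Our main results are the next two theorems.

\begin{thm}\label{thm:res}
To every family of OLS-triples one can attach canonically a $B$-morphism $\pi:\tM\to\M$ with the following properties.
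\begin{enumerate}
\item $\tM$ is smooth and projective over $B$, of relative dimension $10$, and its formation commutes with base change.
\item $\pi$ is an isomorphism over $\M^{s}$, and $\pi^{-1}(\M^{s})$ is dense in every fibre.
\item Mukai's pairing on $T_{\M^{s}/B}$ extends to a perfect pairing on $T_{\tM/B}$.
\item Over $\mathbb{C}$, $\pi$ is the resolution of Theorem \ref{thm:known}.
\end{enumerate}
\end{thm}

This is proved in Section 2. The construction is borrowed from the theory of curves. Seshadri \cite{Se2}, with an appendix by Nori, resolved the moduli space of rank two bundles by means of degenerations of the algebra of $2\times2$ matrices, and Venkata Balaji \cite{VB} extended this to characteristic $2$. On a surface the deformations are obstructed. The new point is that the obstruction, evaluated in such an algebra, is divisible by the discriminant. After division it gives equations whose linear parts are controlled by Serre duality, so no normal form for the singularities is needed.

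For $B=\mathrm{Spec}\,k$ we write $\pi_{v}:\widetilde{M}_{v}\to M_{v}$. If $p=0$, we compare varieties over $k$ with complex ones by the Lefschetz principle. If $p>0$, we call a variety \textit{deformation equivalent} to a complex manifold if it is the special fibre of a smooth projective scheme, over a discrete valuation ring of characteristic $0$, whose geometric generic fibre is deformation equivalent to that manifold.

\begin{thm}\label{thm:main}
Let $(S,v,H)$ be an OLS-triple over $k$. For every $p$, the morphism $\pi_{v}$ is a resolution of $M_{v}$ by a symplectic variety.
\begin{enumerate}
\item If $S$ is K3, then $\widetilde{M}_{v}$ is simply connected and deformation equivalent to $\widetilde{M}_{10}$.
\item If $S$ is abelian and $p\neq2$, then $\widetilde{K}_{v}$ is a simply connected symplectic variety, deformation equivalent to $\widetilde{K}_{6}$.
\item If $S$ is abelian and $p=2$, then $\widetilde{K}_{v}$ is never a smooth sixfold.
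\end{enumerate}
\end{thm}

The proof is in Section 3. Since no prime is excluded in the K3 case, we obtain:

\begin{cor}\label{cor:good}
Over the ring of integers of some number field there is a smooth projective scheme all of whose geometric fibres are symplectic varieties deformation equivalent to $\widetilde{M}_{10}$.
\end{cor}

Hodge numbers may jump under specialization, so the uniqueness of the symplectic form is a separate question. For K3 surfaces we prove it in Proposition \ref{prop:forms} for all triples if $p\neq2$, and for compactified Jacobians if $p=2$. We do not settle it for the other triples in characteristic $2$.

\section{Resolution of the moduli spaces}

We fix a family of OLS-triples, and denote by $q$ any projection $\mathscr{X}\times_{B}Z\to Z$. In section 2.1 we define $\tM$ and a sheaf of algebras on it. In section 2.2 we describe this sheaf near a point, and in section 2.3 we use it to find local coordinates. Section 2.4 contains the proof of Theorem \ref{thm:res}.

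\subsection{Cyclic pairs}

We use two known facts. First, semistable sheaves with a given Hilbert polynomial have a moduli space which is projective over $B$ (Langer \cite{La}). It is the good quotient by $GL_{\nu}$ of an open subscheme $R$ of a Quot scheme, and on its stable locus universal families exist \'etale locally.

Second, simple sheaves with Mukai vector $u\in\{w,v\}$ form an algebraic space $Spl_{u}$ which is smooth over $B$, of relative dimension $u^{2}+2$ (Mukai \cite{Mu}). This holds in mixed characteristic too. Indeed, the trace $\Ext^{2}(F,F)\to H^{2}(\OO)$ is bijective and sends the obstruction of $F$ to that of $\det F$ \cite{LO2}. The latter vanishes, as $\mathscr{L}$ is defined on $\mathscr{X}$ and $Pic^{0}$ is smooth. The Yoneda product gives a perfect pairing on $T_{Spl_{u}/B}$ with values in the line bundle $R^{2}q_{*}\OO$. This is Mukai's pairing.

Choose $n$ such that all semistable sheaves $F$ with Mukai vector $v$ on geometric fibres are $n$-regular, and let $N:=h^{0}(F(n))$. Their stable factors, and all iterated extensions of these, are then $n$-regular too.

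\begin{defn}
A cyclic pair on a geometric fibre is a semistable sheaf $G$ with a nonzero section $s\in H^{0}(G(n))$ which lies in $H^{0}(G'(n))$ for no proper subsheaf $G'$ having the same reduced Hilbert polynomial as $G$.
\end{defn}

These are the stable pairs of Joyce and Song \cite{JS}. An endomorphism of $G$ which kills $s$ is zero, as one sees by taking its kernel.

\begin{lem}\label{lem:pairs}
Cyclic pairs with a given Hilbert polynomial have a fine moduli space, projective over the corresponding moduli space $\M'$ of semistable sheaves.
\end{lem}

\proof Let $R^{+}\to R$ be the affine morphism parameterizing sections $s$. Let $\mathscr{P}$ be the Proj over $\M'$ of the algebra of semi-invariants of $R^{+}$ for the determinant of $GL_{\nu}$. Scalar matrices rescale $s$, so the degree zero part of this algebra is $\OO_{\M'}$. By \cite{Se1}, $\mathscr{P}$ is projective over $\M'$, and semistability can be tested on geometric fibres.

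There we apply the Hilbert--Mumford criterion for affine varieties \cite[\S2]{Ki}. A one-parameter subgroup has a limit at $(G,s)$ exactly when it comes from a filtration $G_{\geq i}$ by subsheaves with the reduced Hilbert polynomial of $G$ (or zero) such that $s\in H^{0}(G_{\geq0}(n))$; see \cite[\S4.4]{HL}. Its weight is $\sum i\nu_{i}$, where $\nu_{i}$ is the dimension of the $i$-th weight space in $k^{\nu}$. For a cyclic pair $G_{\geq0}=G$, so every nontrivial such subgroup has positive weight. If $s$ lies in a proper $G'$, possibly zero, the weights $0$ on $G'$ and $-1$ on $G/G'$ give a negative weight.

Hence the semistable points are the cyclic pairs. Their stabilizers are trivial group schemes, so the quotient stack is an algebraic space. It therefore equals its adequate moduli space $\mathscr{P}$ (see \cite{Al}).\endproof

From now on $\mathscr{P}$ and $\M'$ refer to the Hilbert polynomial of $F^{\oplus N}$. If $F$ is stable and $V=H^{0}(F(n))$, the pair $(F\otimes V^{\vee},\mathrm{id}_{V})$ is cyclic, as the subsheaves to be tested are the $F\otimes V'$ with $V'\subsetneq V^{\vee}$. In families this pair does not depend on the choice of a local universal sheaf. We get a morphism $\iota:\M^{s}\to\mathscr{P}$.

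\begin{defn}
We let $\tM\subseteq\mathscr{P}$ be the scheme-theoretic image of $\iota$.
\end{defn}

It is projective over $B$. Let $(\G,s)$ be the universal pair on it. The morphism $\M\to\M'$, $F\mapsto F^{\oplus N}$, is proper and injective on geometric points, hence finite. So every geometric fibre of $\G$ is S-equivalent to some $F^{\oplus N}$, and $\W:=q_{*}\G(n)$ is locally free of rank $N^{2}$. Put $\A:=q_{*}\mathscr{E}nd(\G)$.

\begin{lem}\label{lem:alg}
Evaluation at $s$ is an isomorphism $\A\to\W$, and it remains so after any base change. Moreover $\iota$ identifies $\M^{s}$ with the open subset of $\tM$ where $\A$ is an Azumaya algebra.
\end{lem}

\proof The endomorphisms of $\G$ are represented by the linear scheme of a coherent sheaf $\mathscr{N}$ on $\tM$, and evaluation corresponds to a map $\W^{\vee}\to\mathscr{N}$. This map is surjective, since evaluation is injective on fibres. Its pull-back by $\iota$ is bijective. As $\OO_{\tM}\to\iota_{*}\OO_{\M^{s}}$ is injective, the map is an isomorphism.

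Clearly $\iota$ lands in the Azumaya locus. On that locus, \'etale locally, $\A=Mat_{N}(\OO)$ and $\G=\F^{\oplus N}$. As $\A s=\W$, the components $s_{1},\dots,s_{N}$ of $s$ form a basis of $q_{*}\F(n)$. Suppose that a fibre $F$ has a proper subsheaf $F'\neq0$ with the same reduced Hilbert polynomial. After a change of basis $s_{1}\in H^{0}(F'(n))$, so $s$ lies in $F'\oplus F^{\oplus N-1}$, which is impossible. Thus $\F$ is a family of stable sheaves, and it defines the inverse of $\iota$.\endproof

\subsection{The algebra attached to a point}

The formation of $\tM$ commutes with flat base change. In this section and the next we therefore take $B=\mathrm{Spec}\,\Lambda$, with $\Lambda$ a complete noetherian local ring with residue field $k$. Let $S$ be the closed fibre, $z\in\tM(k)$, and $(O,\m)$ the completed local ring of $\tM$ at $z$.

Let $E_{i}$ be the distinct stable factors of $\G_{z}$, and $m:=h^{0}(E_{i}(n))$. Either there is one factor, with Mukai vector $v$, and $m=N$; or there are one or two factors, with Mukai vector $w$, and $m=N/2$.

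Let $\mathcal{C}$ be the category of coherent sheaves on $\mathscr{X}$ which are iterated extensions of the $E_{i}$. As $\Hom(E_{i},E_{j})=\delta_{ij}k$, it is an abelian category of finite length with simple objects $E_{i}$. By Gabriel's theorem \cite[IV.4]{Ga}, it is equivalent to the category of discrete modules of finite length over a pseudocompact $\Lambda$-algebra $A$ whose simple modules have dimension one over $k$. The exact functor $G\mapsto H^{0}(G(n))$ is pro-represented by a projective object, which is determined by the dimensions $h^{0}(E_{i}(n))=m$. So this functor is an equivalence between $\mathcal{C}$ and the discrete $Mat_{m}(A)$-modules of finite length.

Let $\bar{A}:=A/\m_{\Lambda}A$, with radical $J$, and lift the idempotents of $\bar{A}/J$ to orthogonal idempotents $e_{i}\in A$. The $\bar{A}$-modules correspond to sheaves on $S$, so
$$V_{ji}:=e_{j}(J/J^{2})e_{i}=\Ext^{1}_{S}(E_{i},E_{j})^{\vee}.$$
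Lifting bases of these spaces, we write $A$ as a quotient of the completed path algebra $\Pi$ over $\Lambda$ of a quiver. If $v(E_{i})=w$, this quiver has four loops at each vertex, and two arrows in each direction between distinct vertices.

\begin{lem}\label{lem:rel}
If $v(E_{i})=w$, the kernel of $\Pi\to A$ contains an element $\rho\in e_{1}\Pi e_{1}$ such that:
\begin{enumerate}
\item modulo $\m_{\Lambda}$ and paths of length at least $3$, $\rho$ is a sum $\sum_{j}\omega_{j}$ of nondegenerate tensors $\omega_{j}\in V_{1j}\otimes V_{j1}$;
\item $\rho$ becomes zero if we kill the paths which leave the vertex $1$ and let the loops at this vertex commute.
\end{enumerate}
\end{lem}

\proof Let $\omega_{j}$ be the Yoneda pairing with values in $\Ext^{2}_{S}(E_{1},E_{1})\simeq k$. It is nondegenerate by Serre duality. The module $\bar{A}e_{1}/J^{3}e_{1}$ corresponds to a sheaf on $S$, filtered with quotients $G_{l}=\bigoplus_{j}E_{j}\otimes e_{j}(J^{l}/J^{l+1})e_{1}$ for $l=0,1,2$. The two extension classes of this filtration have product zero in $\Ext^{2}_{S}(E_{1},G_{2})$. The component of this product along $E_{1}$ is the class of $\sum\omega_{j}$ in $e_{1}(J^{2}/J^{3})e_{1}$. This class is thus zero, which gives a $\rho$ with the first property.

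The universal deformation of $E_{1}$ has base $\Lambda[[u_{1},\dots,u_{4}]]$. Its truncations lie in $\mathcal{C}$ and correspond to modules which are free of rank one, so they give a homomorphism $A\to\Lambda[[u_{1},\dots,u_{4}]]$. On $\Pi$ it factors through the commutative power series ring in the four loops. The induced map of power series rings is bijective on relative tangent spaces, hence bijective. This gives the second property.\endproof

\begin{lem}\label{lem:Q}
We have $(\A\otimes O)^{op}=Mat_{m}(Q)$, for an $O$-algebra $Q$ which is free of rank $(N/m)^{2}$. There is a continuous homomorphism $\varphi:A\to Q$ such that:
\begin{enumerate}
\item $\varphi(A)$ spans $Q$ over $O$;
\item a tangent vector $O\to k[\epsilon]$ to the closed fibre is zero if the pair $(Q\otimes k[\epsilon],\varphi)$ is isomorphic to the trivial deformation of $(Q\otimes k,\varphi)$.
\end{enumerate}
\end{lem}

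\proof The sheaves $\G\otimes O/\m^{j}$ lie in $\mathcal{C}$. Hence $Mat_{m}(A)$ acts on $\W\otimes O$, commuting with $\A\otimes O$. By Lemma \ref{lem:alg} the commutant of $\A\otimes O$ is $(\A\otimes O)^{op}$. We get a homomorphism $Mat_{m}(A)\to(\A\otimes O)^{op}$, and the images of the matrix units give $Q$ and $\varphi$.

Since $(\G_{z},s)$ is cyclic, $s$ generates $\W\otimes k$ over $Mat_{m}(A)$. The first point follows by Nakayama's lemma. For the second, the pair $(\G,s)$ over $k[\epsilon]$ corresponds to the pointed module $(Mat_{m}(Q\otimes k[\epsilon]),1)$. It is thus a trivial deformation, and $\mathscr{P}$ is a fine moduli space.\endproof

If $m=N$, then $Q=O$ and $z\in\M^{s}$ by Lemma \ref{lem:alg}. Otherwise $Q$ has rank $4$. The associated primes of $O$ lie over associated points of $\tM$, which belong to $\M^{s}$. Hence \textit{$Q$ becomes an Azumaya algebra over the total ring of fractions of $O$}.

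\subsection{Local coordinates}

The next statement is the heart of the paper. To lighten the notation we omit $\varphi$.

\begin{prop}\label{prop:coord}
Suppose that $z\notin\M^{s}$. There are ten elements of $\m$ which generate it modulo $\m_{\Lambda}O$, and a polynomial $d$ in these elements such that $Q[1/d]$ is Azumaya. The polynomial has integer coefficients and is nonzero modulo every prime.
\end{prop}

\proof \textit{Case 1: there are two factors $E_{1}\not\simeq E_{2}$.} The idempotents $e_{1},e_{2}$ are nonzero in $Q$, and the modules $e_{i}Qe_{j}$ are free. They have rank one, as we see at a point where $Q$ is Azumaya. So the eight loops map to scalar multiples of $e_{1}$ or $e_{2}$. Call these scalars $l_{1},\dots,l_{8}\in\m$.

By Lemma \ref{lem:Q}, the modules $e_{2}Qe_{1}$ and $e_{1}Qe_{2}$ are generated by arrows. After a linear change, the arrows $x_{1},x_{2}$ from $1$ to $2$ and $y_{1},y_{2}$ from $2$ to $1$ satisfy
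$$x_{1}=a,\qquad x_{2}=\lambda a,\qquad y_{1}=\mu b,\qquad y_{2}=b,$$
where $e_{1},e_{2},a,b$ is a basis of $Q$ and $\lambda,\mu\in\m$. We have $ba=de_{1}$ with $d\in\m$, and $ab=de_{2}$ by associativity. The algebra is Azumaya exactly where $d$ is invertible, so $d$ is not a zero divisor.

We evaluate $\rho$ in $Q$. The paths which stay at the vertex $1$ contribute zero in total, by Lemma \ref{lem:rel}. Every other path gives a multiple of $de_{1}$. Write $\omega_{2}=\sum c_{ij}y_{i}x_{j}$. Dividing by $d$ we get
$$c_{21}+c_{11}\mu+c_{22}\lambda+c_{12}\lambda\mu\equiv0\pmod{\m_{\Lambda},d,l_{1},\dots,l_{8}}.$$
Thus $c_{21}=0$, and then $c_{11}\neq0$ because $\omega_{2}$ is nondegenerate. A tangent vector to the closed fibre which kills $l_{1},\dots,l_{8},d,\lambda$ therefore kills $\mu$. It is zero by Lemma \ref{lem:Q}, so these are the ten elements we want.

\textit{Case 2: there is one factor $E$.} Let $\tr$ and $\nr$ be the reduced trace and norm of $Q$ over the total ring of fractions. They satisfy
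\begin{equation}\label{eq:ch}
\begin{gathered}
x^{2}=\tr(x)x-\nr(x),\\
xy+yx=\tr(x)y+\tr(y)x+\tr(xy)-\tr(x)\tr(y).
\end{gathered}
\end{equation}
Applying the first identity to a basis $1,f_{1},f_{2},f_{3}$ of $Q$, we get $\tr(f_{i})\in O$. So $\tr(Q)\subseteq O$, and then $\nr(Q)\subseteq O$.

The trilinear form $\tr([x,y]\zeta)$ is alternating, and it vanishes if one argument is $1$. It is therefore equal to $d\cdot D(x,y,\zeta)$, where $D$ is the determinant on $Q/O$ in the basis $f_{1},f_{2},f_{3}$, and $d=\tr([f_{1},f_{2}]f_{3})$.

On $2\times2$ matrices this form takes the value $1$ at $(e_{11},e_{12},e_{21})$. Any other algebra of dimension $4$ over an algebraically closed field is commutative modulo its radical. On such a fibre of $Q$ the element $[x,y]\zeta$ is nilpotent, and has trace zero by (\ref{eq:ch}). So again $Q$ is Azumaya exactly where $d$ is invertible, and $d$ is not a zero divisor.

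By Lemma \ref{lem:rel}, $\rho$ is a convergent sum $\sum c\,u[x,x']u'$, where $c\in\Lambda$, the $x,x'$ are loops, and the $u,u'$ are monomials. The terms with $u=u'=1$ give a nondegenerate bivector $\omega=\sum c\,x\wedge x'$ of the $4$-dimensional space $V:=V_{11}$. For $\zeta\in Q$ we have $\tr(\rho\zeta)=0$. Dividing by $d$, we get
\begin{equation}\label{eq:key}
\sum c\,D(x,x',u'\zeta u)=0\qquad\text{for all }\zeta\in Q.
\end{equation}

We first determine $Q\otimes k$. It is a local algebra whose radical $I$ has dimension $3$, and $V\to I/I^{2}$ is onto. Suppose that $I^{2}=0$. Then (\ref{eq:key}), for $\zeta\in I$, says that $\omega$ maps to zero in $\bigwedge^{2}I$. This is impossible, since a symplectic space of dimension $4$ has no isotropic subspace of dimension $3$.

Hence $Q$ is generated by two loops $a,b$, and (\ref{eq:ch}) shows that $1,a,b,ab$ is a basis. We use this basis to define $D$ and $d$. Again by (\ref{eq:ch}), all elements of $I$ have trace, norm and square zero. So $Q\otimes k$ is the exterior algebra on $a,b$.

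Now (\ref{eq:key}), for $\zeta=ab$, says that $\omega$ maps to zero in $\bigwedge^{2}(I/I^{2})$. In other words, $L:=\ker(V\to I/I^{2})$ is Lagrangian. We may then choose the loops $x_{1},x_{2},y_{1},y_{2}$ so that $y_{1},y_{2}$ span $L$ and $\omega=x_{1}\wedge y_{1}+x_{2}\wedge y_{2}$. We take $a=x_{1}$, $b=x_{2}$, and write
$$y_{i}=\alpha_{i}+\beta_{i}a+\gamma_{i}b+\delta_{i}ab,\qquad\alpha_{i},\beta_{i},\gamma_{i}\in\m,\quad\delta_{i}\in O.$$
We claim that the following ten elements work:
\begin{equation}\label{eq:ten}
\tr(a),\ \tr(b),\ \nr(a),\ \nr(b),\ \tr(ab),\ \alpha_{1},\ \alpha_{2},\ \beta_{1},\ \gamma_{1},\ \gamma_{2}.
\end{equation}

Take a tangent vector to the closed fibre which kills them. By (\ref{eq:ch}), $Q\otimes k[\epsilon]$ is the exterior algebra on $a,b$. In it we have $y_{1}=\delta_{1}ab$ and $y_{2}=\beta_{2}a+\delta_{2}ab$. For $\zeta=ab$ only the terms with $u=u'=1$ contribute to (\ref{eq:key}), and they give $\beta_{2}=0$.

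For $\zeta=a$ and $\zeta=b$, the terms with $u=u'=1$ give $\delta_{2}$ and $-\delta_{1}$ respectively. Any other term vanishes unless $\{x,x'\}=\{x_{1},x_{2}\}$ and $uu'$ is $x_{1}$ or $x_{2}$, and then its value lies in $k$. So $\delta_{1}$ and $\delta_{2}$ are constants, determined by $\rho$ and the chosen loops. The tangent vector is zero by Lemma \ref{lem:Q}, as claimed.

Finally $d=\tr((ab)^{2})-\tr(a^{2}b^{2})$, so (\ref{eq:ch}) gives
$$d=\tr(ab)^{2}-\tr(a)\tr(b)\tr(ab)+\tr(a)^{2}\nr(b)+\tr(b)^{2}\nr(a)-4\nr(a)\nr(b).$$
This polynomial is nonzero modulo every prime.\endproof

The same computation controls the deepest fibres.

\begin{lem}\label{lem:fibre}
Let $E$ be a stable sheaf on $S$ with $v(E)=w$. Let $\Gamma_{E}$ be the set of points of the closed fibre of $\tM$ whose only stable factor is $E$. Then $\dim\Gamma_{E}\leq3$, and $\Gamma_{E}$ has at most one component of dimension $3$.
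\end{lem}

\proof The two-sided ideals $\mathfrak{a}$ of codimension $4$ in $\bar{A}$ which contain $J^{3}$ form a projective scheme. It maps to $\mathscr{P}$ by $\mathfrak{a}\mapsto(Mat_{m}(\bar{A}/\mathfrak{a}),1)$. Let $\Gamma'$ be the reduced preimage of $\Gamma_{E}$. By Case 2 above, $\Gamma'\to\Gamma_{E}$ is onto, and $\mathfrak{a}\mapsto L$ is a morphism from $\Gamma'$ to the Lagrangian Grassmannian of $V$. This morphism is injective, because $\delta_{1},\delta_{2}$ are determined once loops adapted to $L$ are chosen. Its target is an irreducible threefold, and the claim follows.\endproof

\subsection{Proof of Theorem \ref{thm:res}}

\textit{Step 1: smoothness.} Every local ring of $B$ has a flat local extension $\Lambda$ as in section 2.2. So we may keep the notation of that section, with $z\notin\M^{s}$. By Proposition \ref{prop:coord},
$$O=\Lambda[[t_{1},\dots,t_{10}]]/\mathfrak{b}.$$
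The dense open set $\M^{s}$ has relative dimension $10$. By semicontinuity, the closed fibre has dimension at least $10$ at $z$. Hence $\mathfrak{b}$ is contained in the prime ideal $\mathfrak{p}:=\m_{\Lambda}\Lambda[[t]]$.

As $d\notin\mathfrak{p}$, the point $\mathfrak{p}$ lies over $\M^{s}$. Thus $\M^{s}$ is dense in the closed fibre near $z$, and $O_{\mathfrak{p}}$ is flat over $\Lambda$. Flatness gives $\mathfrak{b}_{\mathfrak{p}}=\m_{\Lambda}\mathfrak{b}_{\mathfrak{p}}$, so $\mathfrak{b}_{\mathfrak{p}}=0$. An element outside $\mathfrak{p}$ is regular in $k[[t]]$, hence in the flat $\Lambda$-algebra $\Lambda[[t]]$. We conclude that $\mathfrak{b}=0$.

So $\tM\to B$ is smooth, and $\M^{s}$ is dense in every fibre. In particular $\M^{s}$ stays schematically dense after any base change. This shows that the formation of $\tM$ commutes with base change.

\textit{Step 2: independence of $n$.} Let $n'$ be another choice, and $\W':=q_{*}\G(n')$. Over $O$ this is the module of $m'\times m$ matrices over $Q$, so it is locally projective over $\A$. Hence $\G':=\mathscr{H}om_{\A}(\W',\G)$ is a flat family of semistable sheaves. Over $O$ the module $q_{*}\G'(n')=\mathscr{E}nd_{\A}(\W')$ is $Mat_{m'}(Q)$, so the identity is a cyclic section by Lemma \ref{lem:Q}. We obtain a morphism between the two models which is the identity on $\M^{s}$. By symmetry it is an isomorphism.

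\textit{Step 3: the morphism $\pi$ and the pairing.} Let $\widetilde{\Omega}\subseteq\tM$ be the closed set of points as in Case 2. At its geometric points $Q$ is a local algebra. In the coordinates (\ref{eq:ten}) it therefore satisfies $\tr(a)^{2}=4\nr(a)$ and $\tr(b)^{2}=4\nr(b)$. So $\widetilde{\Omega}$ has codimension at least $2$ in every fibre, and sections of vector bundles extend across it.

Now take a point $z$ as in Case 1. A primitive idempotent of the fibre of $\A$ lifts to an \'etale neighbourhood. It cuts out a direct summand $\F$ of $\G$, which corresponds over $O$ to the $A$-module $Qe_{1}$, say. Thus $\F$ is a flat family of semistable sheaves with Mukai vector $v$, and it is universal over $\M^{s}$. The sheaf $\F_{z}$ is a nonsplit extension of $E_{1}$ by $E_{2}$, hence simple.

The coordinates $l_{1},\dots,l_{8},\lambda,d$ are invariants of the module $Qe_{1}$: the $l_{i}$ give the action of the loops, and $x_{2}e_{1}=\lambda x_{1}e_{1}$, $y_{2}x_{1}e_{1}=de_{1}$. So the classifying map of $\F$ to $Spl_{v}$ is unramified at $z$. Both spaces are smooth of relative dimension $10$, so this map is \'etale at $z$.

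The families $\F$ extend the inclusion $\M^{s}\to\M$ to a morphism $\pi$ on $\tM\setminus\widetilde{\Omega}$, and Mukai's pairing to a perfect pairing there. The local extensions agree because $\M^{s}$ is schematically dense. The pairing and its inverse extend across $\widetilde{\Omega}$. So does $\pi$, since its composition with the finite morphism $\M\to\M'$ is defined on all of $\tM$. We have $\pi^{-1}(\M^{s})=\M^{s}$ by the remark after Lemma \ref{lem:Q}.

\textit{Step 4: comparison over $\mathbb{C}$.} Let $Y\to M_{v}$ be the resolution of Theorem \ref{thm:known}. Both $Y$ and $\tM$ have trivial canonical bundle, so they are isomorphic in codimension one. The curves contracted by $Y\to M_{v}$ are numerically proportional, since the fibres $\mathbb{P}^{1}$ form a connected family and specialize into each quadric.

Let $\Theta$ be the transform on $Y$ of a very ample divisor on $\tM$. Its linear system has no fixed component, and the fibres $\mathbb{P}^{1}$ sweep out a divisor, so $\Theta$ has nonnegative degree on them. If this degree were zero, a multiple of $\Theta$ would descend to $M_{v}$ by the base point free theorem. Taking the relative Proj of its section ring would give $\tM=M_{v}$, which is singular. So $\Theta$ is relatively ample, and the same Proj gives $\tM=Y$.\qed

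\section{Deformation to characteristic zero}

In section 3.1 we lift OLS-triples, and in section 3.2 we deduce Theorem \ref{thm:main} and Corollary \ref{cor:good}. Section 3.3 deals with the uniqueness of the symplectic form.

\subsection{Lifting of OLS-triples}

\begin{lem}\label{lem:open}
In a family of triples $(S,v,H)$, the locus where $H$ is not $v$-generic is closed.
\end{lem}

\proof It is the image of the space of pairs $(F',F'')$ of semistable sheaves with equal reduced Hilbert polynomials such that $v(F')+v(F'')=v$ and $v(F')\notin\mathbb{Q}v$. Finitely many Hilbert polynomials occur. The conditions on the Mukai vectors are open and closed, because numerical triviality of a divisor is. So this space is proper over the base.\endproof

\begin{lem}\label{lem:lift}
If $p>0$, every OLS-triple over $k$ is the closed fibre of a family of OLS-triples over a complete discrete valuation ring $\Lambda$ of characteristic $0$.
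\end{lem}

\proof By Lemma \ref{lem:open} it is enough to lift $S$ together with $H$ and $\xi$. A K3 surface lifts with any two line bundles, one of them ample: see \cite[Proposition A.1]{LO1} and \cite{Br}.

Let $S$ be abelian. We use the results of Mumford and Norman--Oort \cite{NO}: polarized abelian surfaces lift, and in characteristic $p$ every component of their moduli space has dimension $3$ and is generically ordinary. We may thus assume that $H$ and $\xi$ are linearly independent.

Each of them imposes one equation on the deformation ring $W(k)[[t_{1},\dots,t_{4}]]$ of $S$, so the quotient has dimension at least $3$. If $p$ is not nilpotent in it, we get the required lift. Otherwise the geometric generic member of a component of the moduli space has Picard number at least $2$. Then some ordinary abelian surface has two independent divisor classes which deform together over a $3$-dimensional locus in characteristic $p$. But by Serre--Tate theory this locus is the kernel of two independent characters of $\widehat{\mathbb{G}}_{m}^{4}$, and has dimension $2$.\endproof

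\subsection{Proof of Theorem \ref{thm:main}}

If $p=0$, the statement follows from Theorems \ref{thm:known} and \ref{thm:res}. Let $p>0$, and apply Theorem \ref{thm:res} to a family given by Lemma \ref{lem:lift}.

\textit{Step 1: the resolution and the K3 case.} The scheme $\tM$ is smooth and projective over $\Lambda$, with closed fibre $\widetilde{M}_{v}$. Its geometric generic fibre is nonempty and connected, hence so is $\widetilde{M}_{v}$. Mukai's pairing is alternating and closed on the generic fibre. By flatness it is a relative symplectic form $\omega$ on $\tM$.

Stable sheaves with Mukai vector $v$ or $w$ lift to $\Lambda$. So every point of $M_{v}$ is a specialization from the generic fibre, where $\pi$ is onto. Thus $\pi_{v}$ is onto, and it is a resolution.

If $S$ is K3, the geometric generic fibre is deformation equivalent to $\widetilde{M}_{10}$ by Theorem \ref{thm:known}. As specialization of \'etale fundamental groups is surjective, $\widetilde{M}_{v}$ is simply connected.

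\textit{Step 2: the abelian case with $p\neq2$.} We keep the notations $T$ and $a_{v}$ over $\Lambda$. Lift the point of $T$ defining $\widetilde{K}_{v}$ to $\tau\in T(\Lambda)$, and let $\widetilde{\mathscr{K}}$ be the fibre of $a_{v}\circ\pi$ over $\tau$.

The group $T$ acts on sheaves by translation and tensor product. By \cite[\S4]{Y} there is an endomorphism $\phi$ of $T$, dividing the multiplication by $w^{2}/2=1$, such that
\begin{equation}\label{eq:equiv}
a_{w}(t\cdot E)=a_{w}(E)+\phi(t),\qquad a_{v}(t\cdot F)=a_{v}(F)+2\phi(t).
\end{equation}
This is proved on the generic fibre, and it extends to $\Lambda$ on the stable loci by flatness. In particular $\phi$ is an automorphism.

Each $\theta\in Lie(T)$ defines a vector field on $Spl_{v}$. By Step 3 of section 2.4, it gives a vector field on $\tM\setminus\widetilde{\Omega}$, and so on $\tM$. By (\ref{eq:equiv}), $d(a_{v}\circ\pi)$ sends this field to $2\,d\phi(\theta)$. As $p\neq2$, it follows that $a_{v}\circ\pi$ is smooth, and that along $\widetilde{\mathscr{K}}$
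$$T_{\tM/\Lambda}=T_{\widetilde{\mathscr{K}}/\Lambda}\oplus(Lie(T)\otimes\OO).$$

The geometric generic fibre of $\widetilde{\mathscr{K}}$ is deformation equivalent to $\widetilde{K}_{6}$, so it has no nonzero $1$-forms. Hence $\omega(\theta,\cdot)$ vanishes on $\widetilde{\mathscr{K}}$. The decomposition is therefore orthogonal, and $\omega$ is nondegenerate on $\widetilde{\mathscr{K}}$. We conclude as in Step 1.

\textit{Step 3: the abelian case with $p=2$.} We keep the notation of Step 2. Suppose that $\widetilde{K}_{v}$ is smooth of dimension $6$. Then $d(a_{v}\circ\pi)$ has rank $4$ along it, so $\widetilde{\mathscr{K}}$ is smooth over $\Lambda$.

After a finite extension of $\Lambda$, there is a stable sheaf $E$ on the generic fibre with $v(E)=w$ and $a_{v}(E\oplus E)=\tau$. As $p=2$, we may also assume that there is a nonzero $t\in T[2](\Lambda)$ with zero reduction. Put $E':=t\cdot E$. By (\ref{eq:equiv}), we have $E'\not\simeq E$ and $a_{v}(E'\oplus E')=\tau$. The two sheaves have the same specialization $E_{0}$.

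The fibres $Z,Z'$ of $\pi$ over $E\oplus E$ and $E'\oplus E'$ are disjoint quadric threefolds in the generic fibre of $\widetilde{\mathscr{K}}$. They are Lagrangian, so
$$Z\cdot Z=c_{3}(\Omega^{1}_{Z})=-4,\qquad Z\cdot Z'=0.$$
Both specialize to nonzero effective cycles supported on $\Gamma_{E_{0}}$. By Lemma \ref{lem:fibre}, these are positive multiples of the same cycle. This is absurd, as specialization in a smooth proper family preserves intersection numbers.\qed

\begin{proof}[Proof of Corollary \ref{cor:good}]
Let $v=(2,0,-2)$, and let $B\subseteq\mathbb{P}^{34}_{\mathbb{Z}}$ parameterize the smooth quartic surfaces whose hyperplane class is $v$-generic. It is open by Lemma \ref{lem:open}. In every characteristic the geometric generic quartic has Picard number one \cite{De}, so it belongs to $B$. Thus $B\to\mathrm{Spec}\,\mathbb{Z}$ is flat and surjective, with geometrically irreducible generic fibre. By Rumely's local--global principle \cite{Ru}, $B$ has a point over the ring of integers of a number field. We apply Theorems \ref{thm:res} and \ref{thm:main} to the resulting family.
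\end{proof}

\subsection{Uniqueness of the symplectic form}

\begin{prop}\label{prop:forms}
Let $(S,v,H)$ be an OLS-triple with $S$ a K3 surface. Then $H^{0}(\widetilde{M}_{v},\Omega^{2})$ has dimension one in each of the following cases:
\begin{enumerate}
\item $p\neq2$;
\item $w_{0}=0$ and $|2\xi|$ contains a smooth connected curve.
\end{enumerate}
\end{prop}

The second case occurs in characteristic $2$, for instance on a general double plane $y^{2}+g_{3}y=f_{6}$ with $\xi$ the pull-back of a line. The argument for the first case adapts Markman's formula for the diagonal \cite{Ma}, in the form used by Marian and Zhao \cite{MaZ} for zero-cycles.

\proof Write $Y=\widetilde{M}_{v}$. It is enough to embed $H^{0}(Y,\Omega^{2})$ in a line. Recall that $H^{0}(S,\Omega^{1})=0$, by the theorem of Rudakov and Shafarevich.

\textit{Case 1.} Over $M_{v}^{s}$, the space of cyclic pairs with Mukai vector $v$ is a Severi--Brauer scheme. Its index over $k(Y)$ divides $\chi(E,F)=-4$, where $v(E)=w$ and $v(F)=v$. So its generic fibre has a separable closed point of degree $c$ dividing $4$. Take the closure of this point in the product of $Y$ with the space of pairs. We get a projective, generically \'etale morphism $f:Y'\to Y$ of degree $c$, and a flat family $\F$ of semistable sheaves on $Y'$ inducing $\pi_{v}\circ f$.

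Let $K$ be a separable closure of $k(Y)$, let $y\in Y(K)$ be the generic point, and let $F$ be the corresponding sheaf. We claim that
\begin{equation}\label{eq:diag}
f_{*}\bigl(c_{10}(-R\Hom_{q}(F,\F))\cap[Y'_{K}]\bigr)=c\,[y]\quad\text{in }CH_{0}(Y_{K}).
\end{equation}
Away from the $c$ smooth points of $f^{-1}(y)$, the complex $R\Hom_{q}(F,\F)$ is a vector bundle of rank $8$ in degree one. Near each of these points it has the form $\OO\to\OO^{10}\to\OO$. The linear parts of the two maps are given by the Kodaira--Spencer map and by Mukai's pairing, so the entries of each map generate the maximal ideal.

Blow up these points, with exceptional divisor $e$. The pull-back of $-R\Hom_{q}(F,\F)$ is $[\mathscr{E}]+[\OO_{e}(e)]-[\OO_{e}]$, with $\mathscr{E}$ a vector bundle of rank $8$. On each component $\mathbb{P}^{9}$ of $e$, the bundle $\mathscr{E}$ is the cohomology of a monad $\OO(-1)\to\OO^{10}\to\OO(1)$, so $c_{8}(\mathscr{E})$ is the class of a line. The total Chern class of the pull-back is $c(\mathscr{E})(1-e^{2})$. Its part of degree $10$ is one point on each $\mathbb{P}^{9}$, which proves (\ref{eq:diag}).

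Since $Pic(S_{K})=Pic(S)$, we can write $[F]=\kappa+[\OO_{Z}]-[\OO_{Z'}]$ in $K_{0}(S_{K})$, with $\kappa\in K_{0}(S)$ and $Z,Z'\in S^{[l]}(K)$ for some $l\geq1$. Letting $Z,Z'$ vary, the left side of (\ref{eq:diag}) defines a cycle $\Xi$ on $S^{[l]}\times S^{[l]}\times Y$. Spreading out, we find an \'etale map $g:U\to Y$ and a morphism $h:U\to S^{[l]}\times S^{[l]}$ such that $(h\times1)^{*}\Xi$ is $c$ times the graph of $g$.

Cycles act on Hodge cohomology (see \cite{CR}), so $c\,g^{*}\eta=h^{*}\Xi^{*}\eta$ for every $2$-form $\eta$ on $Y$. As $p\neq2$, the map $\Xi^{*}$ is injective.

Pulling back to $S^{l}$, we see that $S^{[l]}$ has no $1$-forms and that its $2$-forms are multiples of a single form $\sigma$. So $\Xi^{*}\eta=c_{1}\sigma_{1}+c_{2}\sigma_{2}$, where $\sigma_{i}$ comes from the $i$-th factor. Along the diagonal $Z=Z'$ the cycle $\Xi$ is constant, whence $c_{1}+c_{2}=0$. The image of $\Xi^{*}$ thus lies in a line.

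\textit{Case 2.} Let $\mathscr{C}\to U\subseteq|2\xi|=\mathbb{P}^{5}$ be the family of smooth connected curves. Then $Y$ contains $Pic^{2w_{2}+4}_{\mathscr{C}/U}$ as an open subset. As $\xi$ has degree $4$ on the curves, a suitable sign and integer $l$ give a morphism
$$j:\mathscr{C}\times_{U}\mathscr{C}\to Y,\qquad(C,x,y)\mapsto\OO_{C}(x\pm y+l\xi).$$
Over each point of $U$, pull-back from the Jacobian to $C\times C$ is injective on $i$-forms for $i\leq2$. Filtering $\Omega^{2}$ by the number of factors coming from $U$, we see that $j^{*}$ is injective on $H^{0}(Y,\Omega^{2})$.

The source of $j$ is birational to $S\times S\times\mathbb{P}^{3}$. Hence $j^{*}\eta=c_{1}\sigma_{1}+c_{2}\sigma_{2}$, where now $\sigma$ is the $2$-form of $S$. If the sign is $+$, then $c_{1}=c_{2}$ by symmetry. If it is $-$, then along $x=y$ the map $j$ factors through a rational map $\mathbb{P}^{5}\dashrightarrow Y$, so $c_{1}+c_{2}=0$. In both cases the image of $j^{*}$ lies in a line.\endproof

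\end{document}
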